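\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb, paralist}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\CS}{\mathbf{CS}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\fm}{\mathfrak{m}}
\renewcommand{\phi}{\varphi}
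\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\codim}{codim}

\title{Determinantal equations for universal Abelian varieties\\ of every dimension and level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gruson and Sam showed that the closure of the union of the $(3,3)$-polarized Abelian surfaces in Heisenberg normal form is, as a set, the degeneracy locus of a $5 \times 9$ matrix of quadrics. We study the corresponding rank condition for principally polarized Abelian varieties of any dimension $g$ and any level $n \ge 3$, in any characteristic not dividing $n$. We prove that the universal Abelian variety is an open subscheme of the determinantal scheme, once an explicit contracted locus, present only for $n=3$, is removed. In characteristic different from $2$, we also show that the determinantal scheme has no other component if and only if $(g,n) = (2,3)$, or $g=1$ and $n$ is prime.
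\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A principally polarized Abelian variety of dimension $g$ with a level $n$ structure, $n \ge 3$, has a distinguished model in the projective space with coordinates $z_i$, $i \in (\bZ/n)^g$, called its Heisenberg normal form. Let $\CS_{g,n}$ be the closure of the union of these models. Barth, Hulek and Moore \cite{bhm} described the surface $\CS_{1,5} \subset \bP^4$ by the maximal minors of a $3 \times 5$ matrix of quadrics. Gruson and Sam named $\CS_{2,3} \subset \bP^8$ the Coble--Shioda variety. They proved, in characteristic different from $2$ and $3$, that it is cut out set-theoretically by the maximal minors of a $5 \times 9$ matrix \cite[Theorem 5.5]{gs}. Their conjectural generators for its prime ideal were recently confirmed in characteristic $0$ by Hollering, Lotter, Pavlov and Sturmfels \cite[Corollary 2.3]{hlps}. The proofs in \cite{gs} and \cite{hlps} rest on computer calculations specific to $(g,n)=(2,3)$.

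Up to transposition and repeated columns, both matrices are $(z_{a+b}z_{a-b})_{a,b}$. This matrix makes sense for all $g$ and $n$. The addition formula for theta functions shows that its rank on $\CS_{g,n}$ is at most $2^g$, a fact which underlies Klein's equations for modular curves and the work of Gross and Popescu \cite{gp}. Let $\bD_{g,n}$ be the scheme defined by its minors of size $2^g+1$ (for even $n$ we use a few shifted matrices as well). The purpose of this article is to compare $\bD_{g,n}$ with $\CS_{g,n}$ for all $g$ and $n$.

The main result is Theorem~\ref{thm:main}. For $n \ge 4$ it says that the universal Abelian variety maps isomorphically onto an open subscheme of $\bD_{g,n}$. For $n=3$ the same holds after discarding the points which lie over a flex of an elliptic factor. These must be discarded, since they lie on contracted curves. In particular, the prime ideal of $\CS_{g,n}$ is always a primary component of the ideal of minors. The only assumption is that the characteristic does not divide $n$. Next one would like to know whether $\bD_{g,n} = \CS_{g,n}$ as sets, as in \cite{bhm} and \cite{gs}. Theorem~\ref{thm:global} settles this in characteristic different from $2$: equality holds exactly when $(g,n) = (2,3)$, or $g=1$ and $n$ is prime. In the other cases we do not find equations that separate $\CS_{g,n}$ from the remaining components.

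The model for Theorem~\ref{thm:main} is Mumford's theorem \cite{mumford-eq} that, at levels divisible by $8$, the moduli space is open in the scheme defined by Riemann's quartic relations. For $g=1$, the projective models of the universal curve were studied by Barth and Hulek \cite{bh}. Our proof identifies the tangent space of $\bD_{g,n}$ with the second osculating space of the Abelian variety. The essential case is $n=3$, where it comes down to the way four theta divisors meet in $A \times A$. It uses no computer calculations.

In \S\ref{sec:background} we recall the universal family and some facts on linear systems. In \S\ref{sec:det} we state the main theorem and produce conormal vectors to $\bD_{g,n}$ from sections of a line bundle on $A \times A$. In \S\ref{sec:sections} we show that there are enough such sections. The proof is finished in \S\ref{sec:shioda}, where we also extend the description of a moduli space as an open subset of $\bP^3$ in \cite[Theorem 3.4]{gs} to all dimensions and odd levels. The other components are the subject of \S\ref{sec:components}.

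\subsection*{Notation and conventions}

\begin{compactitem}
\item We fix $g \ge 1$, $n \ge 3$, and an algebraically closed field $K$ whose characteristic does not divide $n$.
\item We set $G = (\bZ/n)^g$. The vector space $V$ has basis $z_i$, $i \in G$, and $\bP$ is the space of lines in $V^* = K^G$. The dual basis is $\delta_i$. A point of $\bP$ and a vector representing it share the same name.
\item If $\Theta$ is a theta divisor with equation $\theta$, then $\Theta_a = \Theta - a$ has equation $\theta_a(x) = \theta(x+a)$. Algebraic equivalence is written $\equiv$.
\end{compactitem}

\section{Background} \label{sec:background}

\subsection{Heisenberg normal form} \label{ss:normalform}

The Heisenberg group $H \subset \mathbf{GL}(V)$ is generated by the operators $\sigma_a \colon z_i \mapsto z_{i+a}$ for $a \in G$ and $\tau_\chi \colon z_i \mapsto \chi(i) z_i$ for characters $\chi$ of $G$. Its order is invertible in $K$, and it acts on $\bP$ through $\Gamma \cong (\bZ/n)^{2g}$.

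Let $A \subset \bP$ be isomorphic to an Abelian variety of dimension $g$, with no origin marked, and set $L = \cO_A(1)$. We say that $A$ is in {\bf Heisenberg normal form} if $V \to \rH^0(A;L)$ is an isomorphism and $\Gamma$ preserves $A$ and acts on it by translations. Then $\Gamma = A[n]$ and $L \equiv n\Theta$ for a principal polarization $\Theta$ \cite[\S 23]{mumford-av}.

Let $\cA$ be the fine moduli space of principally polarized Abelian varieties with symplectic level $n$ structure. It is smooth and irreducible of dimension $\binom{g+1}{2}$ \cite[Chapter IV]{fc}. \'Etale locally on $\cA$, choose a line bundle in the class $n\Theta$ and a theta structure lifting the level structure. These embed the universal Abelian scheme in $\bP$ \cite[\S\S 1, 6]{mumford-eq}. Other choices change the embedding by a translation, so the images glue to a closed subscheme
\[
\cX \subset \cA \times \bP, \qquad \dim \cX = g + \tbinom{g+1}{2},
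\]
which we call the {\bf universal Abelian variety}. It is smooth and irreducible, and its fibers over $\cA$ are exactly the subvarieties in Heisenberg normal form. An embedded family determines its Albanese scheme, polarization and level structure, so the map from $\cA$ to the Hilbert scheme of $\bP$ is a monomorphism. We write points of $\cX$ as pairs $(A,z)$ with $z \in A$. Let $\pi \colon \cX \to \bP$ be the projection and let $\CS_{g,n}$ be the closure of its image. This is an irreducible variety which spans $\bP$ and is preserved by the normalizer of $H$.

Each $A$ is a product $A_1 \times \cdots \times A_r$ of indecomposable principally polarized factors, i.e., factors with irreducible theta divisor. Then $L = L_1 \boxtimes \cdots \boxtimes L_r$, and $A \subset \bP$ is a Segre product. If $n=3$, a factor of dimension $1$ is a plane cubic, and we call it a {\bf cubic factor}. We call $(A,z)$ {\bf exceptional} if $z$ projects to a flex of some cubic factor. So there are no exceptional points if $n \ge 4$. Let $Y_A \supseteq A$ be the Segre product obtained by replacing each cubic factor with its plane.

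\subsection{Linear systems on Abelian varieties}

The following facts hold in every characteristic. Here $(A,\Theta)$ is principally polarized and $T = T_0A$.

\begin{compactenum}[(F1)]
\item If $L_1, L_2$ are ample, then $\rH^0(L_1 \otimes L_2)$ is spanned by the images of $\rH^0(L_1 \otimes P) \otimes \rH^0(L_2 \otimes P^{-1})$ for $P \in \Pic^0(A)$ \cite[\S 3]{mumford-quad}.
\item If $L_1 \equiv L_2 \equiv n\Theta$ with $n \ge 3$, then $L_1$ is very ample and $\rH^0(L_1) \otimes \rH^0(L_2) \to \rH^0(L_1 \otimes L_2)$ is surjective \cite{koizumi, sekiguchi}.
\item The divisor $\Theta$ is reduced, and $\partial \mapsto \partial\theta|_\Theta$ is an isomorphism $T \to \rH^0(\cO_\Theta(\Theta))$. Indeed, the target is $\rH^1(\cO_A)$, and up to sign the map is the differential of the polarization.
\item If $g=2$ and $\Theta$ is irreducible, then $\Theta$ is a smooth curve of genus $2$ with Jacobian $A$.
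\end{compactenum}

\section{Determinantal equations} \label{sec:det}

\subsection{The matrices}

For $c \in G$, define
\[
M_c(z) = (z_{a+b+c}\, z_{a-b})_{a,b \in G},
\]
and let $\bD_{g,n} \subset \bP$ be the scheme defined by the minors of size $2^g+1$ of all the $M_c(z)$. If $n$ is odd, then $M_c$ is $M_0$ with its rows and columns permuted, so $M_0$ suffices. For $(g,n) = (1,5)$ and $(2,3)$ we get the determinantal schemes of \cite{bhm} and \cite[Theorem 5.5]{gs}.

\begin{lemma} \label{lem:orbit}
Let $(A,z) \in \cX$. A section of $L^2$ which vanishes on the orbit $\Gamma z$ is zero.
\end{lemma}

\begin{proof}
Take $z$ as the origin, so $\Gamma z = A[n]$. Pick $a \in A$ so that $a + A[n]$ misses $\Theta$, and set $N = [n]^*\cO(\Theta_a)$. Under $A[n]$, the space $\rH^0(N)$ is a sum of eigenlines with distinct characters, spanned by the sections $[n]^*\theta_{a+\epsilon}$ for $\epsilon \in A[n]$. None of these vanishes at $0$. The sections of $N$ vanishing on $A[n]$ form an invariant subspace, which is therefore zero. Finally, $N \otimes L^{-2} \equiv n(n-2)\Theta$ has a nonzero section, and we multiply by it.
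\end{proof}

Let $S_c \subset \Sym^2 V$ be the span of the $z_iz_j$ with $i+j=c$. These are the eigenspaces of the $\tau_\chi$. With respect to the spanning set $z_{b+c}z_{-b}$, the matrix $M_c(z)$ represents the map
\begin{equation} \label{eqn:eval}
S_c \to K^G, \qquad q \mapsto \big((\sigma_a q)(z)\big)_{a \in G}.
\end{equation}
The kernel of \eqref{eqn:eval} consists of the quadrics in $S_c$ that vanish on $\Gamma z$.

\begin{proposition} \label{prop:rank}
If $(A,z) \in \cX$, then $\rank M_c(z) = 2^g$ for all $c$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:orbit} and (F2), the rank is the dimension of an eigenspace of the $\tau_\chi$ on $\rH^0(L^2)$. The $\tau_\chi$ form a group of order $n^g$ acting freely on $A$. So the eigenspace is the space of sections of an ample line bundle on the quotient, and its dimension is $(2n)^g/n^g$.
\end{proof}

Since $\cX$ is reduced, $\pi$ factors through $\bD_{g,n}$. Here is our main result.

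\begin{theorem} \label{thm:main}
The exceptional points form a closed subset of $\cX$, which is empty for $n \ge 4$ and is a union of curves contracted by $\pi$ for $n=3$. Let $\cX^\circ$ be its complement. Then
\[
\pi \colon \cX^\circ \to \bD_{g,n}
\]
is an open immersion of schemes. In particular, $\CS_{g,n}$ is an irreducible component of $\bD_{g,n}$ of dimension $g(g+3)/2$, and its prime ideal is a primary component of the ideal of minors.
\end{theorem}

The proof is completed in \S\ref{sec:shioda}.

\subsection{Conormal vectors} \label{ss:conormal}

Fix $(A,z) \in \cX$ and take $z$ as the origin $0$ of $A$. The vector $z$ trivializes the fiber of $L$ at $0$. Let $V(k) \subset V$ be the space of sections vanishing to order at least $k$ at $0$. We view $B \in V \otimes V$ as a section $B(x,y)$ of $L \boxtimes L$ on $A \times A$, and define
\[
\rho_\pm(B) = B(\,\cdot\,,0) \pm B(0,\,\cdot\,) \in V.
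\]
Let $J_\Delta, J_\nabla \subset V \otimes V$ be the spaces of sections vanishing on the diagonal $\Delta = \{(x,x)\}$ and on the antidiagonal $\nabla = \{(x,-x)\}$. The image $q_B \in \Sym^2 V$ of $B$ is a quadric whose differential at $z$ is $\rho_+(B)$. It vanishes on $A$ if and only if $B \in J_\Delta$.

\begin{proposition} \label{prop:conormal}
The linear forms in $\rho_+(J_\Delta \cap J_\nabla)$ vanish on the tangent space at $z$ of the affine cone over $\bD_{g,n}$.
\end{proposition}

\begin{proof}
First we describe $\Hom_H(V \otimes V, \rH^0(L^2))$. The $H$-module $V \otimes V$ is generated by $z_0 \otimes \sum_i z_i$, so this space has dimension at most $\dim \rH^0(L^2) = (2n)^g$. The pullback of $L \boxtimes L$ under $(y,x) \mapsto (y+x,y-x)$ is $L^2 \boxtimes (L \otimes [-1]^*L)$. Let $H$ act on the variable $y$. It acts on the pullback in two ways, through $L \boxtimes L$ and through $L^2$. These differ by a character, which is trivial as one sees by setting $x=0$. So for each $x \in A$ we have an equivariant map, defined up to a scalar,
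\[
\phi_x \colon V \otimes V \to \rH^0(L^2), \qquad \phi_x(B)(y) = B(y+x,y-x).
\]
By (F2) for $L$ and $[-1]^*L$, the functionals $B \mapsto \phi_x(B)(0) = B(x,-x)$ span a space of dimension $(2n)^g$. Hence the $\phi_x$ span all equivariant maps, and
\begin{equation} \label{eqn:vanish}
\phi(B)(0) = 0 \qquad \text{for all $B \in J_\nabla$ and $\phi \in \Hom_H(V \otimes V, \rH^0(L^2))$.}
\end{equation}

Now let $v$ be a tangent vector. Since $\rank M_c(z) = 2^g$, the derivative of $M_c$ along $v$ sends the kernel of $M_c(z)$ into its image. By \eqref{eqn:eval}, for each $q \in S_c$ vanishing on $A$ there is a section $\psi(q) \in \rH^0(L^2)$, in the image of $S_c$, such that
\begin{equation} \label{eqn:psi}
d(\gamma q)_z(v) = (\gamma \psi(q))(z)
\end{equation}
for all $\gamma = \sigma_a$. The $\tau_\chi$ and the center of $H$ act on $S_c$ by scalars, so \eqref{eqn:psi} holds for all $\gamma \in H$. Summing over $c$, we get $\psi(q)$ for every quadric $q$ vanishing on $A$. By Lemma~\ref{lem:orbit}, it is determined by \eqref{eqn:psi}, so $\psi$ is linear and equivariant. By Maschke's theorem, the map $B \mapsto \psi(q_B)$ on $J_\Delta$ extends to an equivariant map $\phi$ on $V \otimes V$. For $B \in J_\Delta \cap J_\nabla$, we get $\rho_+(B)(v) = \phi(B)(0) = 0$ from \eqref{eqn:psi} and \eqref{eqn:vanish}.
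\end{proof}

\section{Sections vanishing on the diagonal and the antidiagonal} \label{sec:sections}

\begin{theorem} \label{thm:sections}
Let $(A,z) \in \cX$.
\begin{compactenum}[\rm (1)]
\item If $(A,z)$ is not exceptional, then $V(3) \subseteq \rho_+(J_\Delta \cap J_\nabla)$.
\item In all cases, $\rho_+(J_\Delta)$ contains every linear form that vanishes on the projective tangent space of $Y_A$ at $z$.
\end{compactenum}
\end{theorem}

The Heisenberg group plays no role in this section. We take any principally polarized $(A,\Theta)$ with origin $0$ and any $L \equiv n\Theta$, put $V = \rH^0(L)$, and keep the notation of \S\ref{ss:conormal}. Since we argue by induction on $n$, we allow the characteristic to divide $n$. The letters $a,b,c,d$ now denote points of $A$. In \S\ref{ss:products} we deduce the theorem from the following statement.

\begin{proposition} \label{prop:indec}
Let $A$ be indecomposable and $n \ge 3$. If $(g,n) = (1,3)$, assume that $0$ is not a flex. Then:
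\begin{compactenum}[\rm (a)]
\item $V(3) \subseteq \rho_+(J_\Delta \cap J_\nabla)$;
\item $V(2) \subseteq \rho_-(J_\nabla)$;
\item $V(2) \subseteq \rho_+(J_\Delta)$, unless $(g,n) = (1,3)$;
\item $V(1) \subseteq \{B(\,\cdot\,,0) \mid B \in J_\nabla\} + V(2)$.
\end{compactenum}
\end{proposition}

Part (c) is an auxiliary statement about tangent spaces to quadrics. It follows from \cite{mumford-quad} for $n \ge 4$ and from \cite{barth} for complex surfaces, but it comes out of our argument along with (b).

\subsection{A family of sections} \label{ss:family}

Let $n=3$. Choose $\Theta$ symmetric and write $L = \cO(\Theta_\alpha + 2\Theta)$. For $(a,b) \in A^2$, put
\[
c = \alpha - a - b, \qquad c' = \alpha - a + b.
\]
Let $Z_a, Z_b, Z_c, Z_{c'} \subset A^2$ be the divisors of $\theta(a), \theta(b), \theta(c), \theta(c')$. By the theorem of the square and the seesaw principle, the products
\begin{align*}
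B &= \theta(x+y+a)\,\theta(x-y+b)\,\theta(x+c)\,\theta(y+c'),\\
F &= \theta(x+a)\,\theta(x+b)\,\theta(x+c),\\
F' &= \theta(x+a)\,\theta(x-b)\,\theta(x+c')
\end{align*}
define sections over $A^2$ of $V \otimes V \otimes \cO(Z_a+Z_b+Z_c+Z_{c'})$, of $V \otimes \cO(Z_a+Z_b+Z_c)$, and of $V \otimes \cO(Z_a+Z_b+Z_{c'})$, respectively. Comparing divisors, we can scale them so that
\begin{equation} \label{eqn:restrict}
B(\,\cdot\,,0) = F\,\theta(c'), \qquad B(0,\,\cdot\,) = F'\,\theta(c).
\end{equation}
The value $B_{a,b}$ of $B$ at $(a,b)$ lies in $J_\nabla$ if $a \in \Theta$, and in $J_\Delta$ if $b \in \Theta$.

\begin{proof}[Proof of Proposition~\ref{prop:indec}(d)]
Let $n=3$. For $a \in \Theta$ and general $b$, the linear term of $B_{a,b}(\,\cdot\,,0)$ at $0$ is a nonzero multiple of $d\theta(a)$. These covectors span $T^*$ by (F3). For $n>3$, pick $d \notin \Theta$, apply this to $L(-(n-3)\Theta_d)$, and multiply by $\theta_d^{n-3} \boxtimes \theta_d^{n-3}$.
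\end{proof}

\subsection{Warmup: Elliptic curves} \label{ss:elliptic}

Let $g=1$ and $\Theta = [0]$. We prove (a) and (c) for all $n$, and (b) for $n=3$.

Suppose that $n=3$. As $0$ is not a flex, we have $\alpha \ne 0$ and $V(3) = 0$, which gives (a). An element of $J_\nabla$ has linear term of the form $\xi(x) + \xi(y)$ at $(0,0)$, so $\rho_-(J_\nabla)$ lies in the line $V(2)$. For general $b$, the two restrictions \eqref{eqn:restrict} of $B_{0,b}$ have the distinct divisors
\[
[0] + [-b] + [b-\alpha], \qquad [0] + [b] + [-b-\alpha].
\]
So $\rho_-(B_{0,b}) \ne 0$, which gives (b).

Suppose that $n \ge 4$. Then (c) holds because an elliptic normal curve of degree $n$ is a scheme-theoretic intersection of quadrics. Let $s$ be a nonzero alternating tensor in $\rH^0(\cO(2\Theta))^{\otimes 2}$. Its divisor is $\Delta + \nabla$, and $s(\,\cdot\,,0)$ has divisor $2[0]$. Take $e,f \in \rH^0(L(-2\Theta))$ with $e(0) \ne 0$ and $f(0)=0$. Then $s \cdot (f \otimes e)$ lies in $J_\Delta \cap J_\nabla$, and $\rho_+$ sends it to $e(0)\, s(\,\cdot\,,0) f$. Every element of $V(3)$ has this form, which gives (a).

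\subsection{Four theta divisors}

\begin{lemma} \label{lem:four}
If $g \ge 3$ and $\Theta$ is irreducible, then $Z_a \cap Z_b \cap Z_c \cap Z_{c'}$ has codimension $4$ in $A^2$, for every $\alpha$.
\end{lemma}

\begin{proof}
The variety $Z_a \cap Z_b = \Theta \times \Theta$ is irreducible and maps onto $A$ by addition, so the codimension is at least $3$. Suppose that $Z$ is a component of codimension $3$. Each of $a$, $b$, $a+b$, $a-b$ maps $Z$ into a translate of $\Theta$.

We use cohomology with $\bQ_\ell$ coefficients, for $\ell$ invertible in $K$, and ignore Tate twists. Write the class of $Z$ as $\zeta = \sum_{k=0}^6 \zeta_k$ with $\zeta_k \in \rH^k(A) \otimes \rH^{6-k}(A)$. It restricts to zero on $(A \setminus \Theta) \times A$. The kernel of $\rH^k(A) \to \rH^k(A \setminus \Theta)$ is zero for $k \le 1$ and is spanned by $[\Theta]$ for $k=2$. Therefore
\begin{equation} \label{eqn:kunneth}
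\zeta_0 = \zeta_1 = 0, \qquad \zeta_2 = [\Theta] \otimes \eta \quad \text{for some $\eta \in \rH^4(A)$.}
\end{equation}
For integers $i,j$, let $u_{i,j} \colon A \to A^2$ be the map $x \mapsto (ix,jx)$. Then
\[
P(i,j) = u_{i,j}^*\zeta = \sum_k i^k j^{6-k}\, u_{1,1}^*\zeta_k
\]
is a binary sextic with coefficients in $\rH^6(A)$. By \eqref{eqn:kunneth} it is divisible by $i^2$. After changing coordinates on $A^2$ by $\mathbf{GL}_2(\bZ)$, the same argument shows that it is divisible by $j^2$, $(i+j)^2$ and $(i-j)^2$. A sextic with four double roots is zero. In particular, its coefficient $[\Theta] \cdot \eta$ vanishes.

Let $t_1,t_2$ be the two pullbacks of $[\Theta]$ to $A^2$. Since $g \ge 3$, we get $\zeta\, t_1^{g-1} t_2^{g-2} = 0$. Also $\zeta\, t_1^g t_2^{g-3} = 0$ because $\zeta_0 = 0$. The same equations hold with the factors exchanged, so $\zeta\,(t_1+t_2)^{2g-3} = 0$. This is impossible, since $t_1 + t_2$ is ample and $\dim Z = 2g-3$.
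\end{proof}

\subsection{Level 3} \label{ss:level3}

Let $n=3$ and $g \ge 2$, and let $\Theta$ be irreducible. For $\lambda \in V^*$, put $h_\lambda = \lambda(F)$ and $h'_\lambda = \lambda(F')$. By \eqref{eqn:restrict},
\begin{equation} \label{eqn:key}
\lambda(\rho_\pm(B)) = h_\lambda\, \theta(c') \pm h'_\lambda\, \theta(c).
\end{equation}
The values of $F$ span $V$ by (F1), so $\lambda \mapsto h_\lambda$ is injective. The quotient $F/\theta(a)\theta(b)\theta(c)$ is the section of $L$ with divisor $\Theta_a + \Theta_b + \Theta_c$ and a fixed nonzero value at $0$. So the rational function $h_\lambda/\theta(a)\theta(b)\theta(c)$ is invariant under permutations of $a,b,c$.

\begin{lemma} \label{lem:onejet}
The section $h_\lambda$ vanishes on $Z_a \cap Z_b$ if and only if $\lambda$ annihilates $V(2)$. The same holds for $Z_a \cap Z_c$ and for $Z_b \cap Z_c$.
\end{lemma}

\begin{proof}
By symmetry it is enough to treat $Z_a \cap Z_b$. This scheme is reduced and $F$ takes values in $V(2)$ on it, which gives one implication. The annihilator of $V(2)$ has dimension $g+1$ because $L$ is very ample. On the other hand, if $\mathcal{I}$ is the ideal sheaf of $Z_a \cap Z_b$, the Koszul complex
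\[
0 \to \cO(Z_c) \to \cO(Z_a+Z_c) \oplus \cO(Z_b+Z_c) \to \mathcal{I}(Z_a+Z_b+Z_c) \to 0
\]
is exact. Any two of $a,b,c$ are coordinates on $A^2$. So the K\"unneth formula shows that each of the three line bundles has $h^0=1$, and that $h^1(\cO(Z_c)) = g$. Hence the last term has at most $g+1$ independent sections, and the other implication follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:indec}(a)--(c) for $n=3$ and $g \ge 2$]
Suppose that $\lambda$ annihilates $\rho_-(J_\nabla)$. By \eqref{eqn:key}, the product $h_\lambda \theta(c')$ vanishes on $Z_a \cap Z_c \cong \Theta \times \Theta$. Here $c' = 2\alpha - 2a - c$ takes every value in $A$, because $\Theta$ is ample and has positive dimension. As $\Theta \times \Theta$ is integral, $h_\lambda$ vanishes on it. Lemma~\ref{lem:onejet} now gives (b). The same argument on $Z_b \cap Z_c$, with $c' = c+2b$, gives (c).

For (a), suppose that $\lambda$ annihilates $\rho_+(J_\Delta \cap J_\nabla)$. Neither $\theta(c)$ nor $\theta(c')$ vanishes identically on $Z_a \cap Z_b = \Theta \times \Theta$. By \eqref{eqn:key}, we have on this variety a rational section
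\[
r = \frac{h_\lambda}{\theta(c)} = -\frac{h'_\lambda}{\theta(c')}
\]
of $\cO_\Theta(\Theta) \boxtimes \cO_\Theta(\Theta)$, which is symmetric in $a$ and $b$. We claim that $r$ is regular.

It is regular outside $Z_c \cap Z_{c'}$. If $g \ge 3$, this locus has codimension $2$ in $\Theta \times \Theta$ by Lemma~\ref{lem:four}, and the claim follows since $\Theta \times \Theta$ is Cohen--Macaulay. If $g=2$, then $\Theta$ is a smooth curve with canonical bundle $\cO_\Theta(\Theta)$. For general $b \in \Theta$, the poles of the differential $r(\,\cdot\,,b)$ are bounded by each of the two divisors of degree $2$ cut out by $\Theta + \alpha - b$ and $\Theta + \alpha + b$. These are not linearly equivalent, by (F4) and because $2b \ne 0$. So there is at most one simple pole, and then there is none by the residue theorem. Hence the polar divisor of $r$ consists of curves $\Theta \times \{b\}$. It is symmetric, so it is zero. This proves the claim.

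By (F3), we can now regard $r$ as a symmetric tensor in $T \otimes T$, that is, as a linear form on $\Sym^2 T^* = \fm^2/\fm^3$, where $\fm$ is the ideal of $0$. Given any such tensor $t$, extend it to a linear form on $L/\fm^3L$, and let $\lambda_t \in V^*$ be the induced functional. For $a,b \in \Theta$, the quadratic term of $F$ at $x=0$ is $d\theta(a)\, d\theta(b)\, \theta(c)$, up to a fixed nonzero constant which we scale to $1$. Thus
\begin{equation} \label{eqn:twojet}
h_{\lambda_t} = t\big(d\theta(a), d\theta(b)\big)\, \theta(c) \qquad \text{on $\Theta \times \Theta$.}
\end{equation}
So $h_{\lambda - \lambda_r}$ vanishes on $\Theta \times \Theta$, and $\lambda - \lambda_r$ annihilates $V(2)$ by Lemma~\ref{lem:onejet}. It follows that $\lambda$ annihilates $V(3)$, which is (a).
\end{proof}

By \eqref{eqn:twojet} and Lemma~\ref{lem:onejet}, the functional $\lambda_t$ is nonzero on $V(2)$ whenever $t \ne 0$. Since $L$ is very ample, we have also shown that
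\begin{equation} \label{eqn:jets}
\rH^0(L) \to L/\fm^3L \quad \text{is surjective for all $L \equiv 3\Theta$.}
\end{equation}

\subsection{Higher levels}

The next lemma is a version of (F1) with vanishing conditions. Statements of this kind for $M$-regular sheaves are due to Pareschi and Popa \cite{pp}; we include a direct proof.

\begin{lemma} \label{lem:raise}
Let $L \equiv n\Theta$ with $n \ge 4$. Suppose that $\rH^0(L') \to L'/\fm^kL'$ is surjective for all $L' \equiv (n-1)\Theta$. Then $V \to L/\fm^kL$ is surjective, and for every dense open set $U \subset A$,
\[
V(k) = \sum_{d \in U} \theta_d \cdot \rH^0(\fm^k L(-\Theta_d)).
\]
\end{lemma}

\begin{proof}
The first claim follows by multiplying by $\theta_d$ for some $d \notin \Theta$. So $\codim V(k)$ is the length $l$ of $\cO/\fm^k$. Let $W \subseteq V(k)$ be the displayed sum.

On $A \times A$, with coordinates $(x,d)$, let $\cN \subset p_1^*L$ be the subsheaf of sections divisible by $\theta(x+d)$. Set $\cE = p_{2*}\cN \subset V \otimes \cO_A$ and $\cJ = p_{2*}(\cN \otimes p_1^*(\cO/\fm^k))$. These are vector bundles, and $\cE \to \cJ$ is surjective by assumption. The bundle $\cJ$ has a filtration with $l$ quotients isomorphic to $\cO(-\Theta)$, so $\dim \Hom(\cJ,\cO_A) \le l$.

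A functional $\lambda \in V^*$ gives a map $\cE \to \cO_A$, which determines $\lambda$ by (F1). If $\lambda$ annihilates $W$, this map vanishes on the kernel of $\cE \to \cJ$ over $U$, and hence everywhere. So it factors through $\cJ$. Therefore $\codim W \le l$.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop:indec}]
Let $d \notin \Theta$ and $L' = L(-\Theta_d)$. Multiplying a section of $L' \boxtimes L'$ by $\theta_d \boxtimes \theta_d$ preserves vanishing on $\Delta$ and on $\nabla$, and multiplies $\rho_\pm$ by $\theta_d(0)\theta_d$. For $g \ge 2$, parts (a)--(c) now follow by induction on $n$ from Lemma~\ref{lem:raise}, starting with \S\ref{ss:level3} and \eqref{eqn:jets}. For $g=1$ only (b) remains. It follows in the same way with $k=2$, starting with \S\ref{ss:elliptic}, since for $n=4$ and general $d$ the origin is not a flex for $L'$.
\end{proof}

\subsection{Products} \label{ss:products}

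\begin{proof}[Proof of Theorem~\ref{thm:sections}]
Write $A = A_1 \times \cdots \times A_r$ with indecomposable factors, and $V = V_1 \otimes \cdots \otimes V_r$. Then $V(k)$ is spanned by the tensors $f = f_1 \otimes \cdots \otimes f_r$ with $f_i \in V_i(k_i)$ and $\sum k_i = k$. Given $B_i \in V_i \otimes V_i$, their external product $B$ lies in $J_\Delta$ or $J_\nabla$ as soon as one factor does, and
\[
\rho_+(B) = \bigotimes_i B_i(\,\cdot\,,0) + \bigotimes_i B_i(0,\,\cdot\,).
\]
Pick $e_i \in V_i$ with $e_i(0)=1$. When $k_i=0$ we always take $B_i = f_i \otimes e_i + e_i \otimes f_i - f_i(0)\, e_i \otimes e_i$, both of whose restrictions are $f_i$. When $k_i \ge 1$, the tensor $\Lambda_i = f_i \otimes e_i - e_i \otimes f_i \in J_\Delta$ has restrictions $f_i$ and $-f_i$, and $f_i \otimes e_i$ has restrictions $f_i$ and $0$.

For (1) there are three cases, up to reordering the factors. We use parts (a), (b) and (d) of Proposition~\ref{prop:indec} in turn.
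\begin{compactitem}
\item $k_1 = 3$. Take $B_1 \in J_\Delta \cap J_\nabla$ with $\rho_+(B_1) = f_1$.
\item $(k_1,k_2) = (2,1)$. Take $B_1 \in J_\nabla$ with $\rho_-(B_1) = f_1$, and $B_2 = \Lambda_2$.
\item $(k_1,k_2,k_3) = (1,1,1)$. By the previous case we may change $f_1$ by an element of $V_1(2)$. So we can take $B_1 \in J_\nabla$ with $B_1(\,\cdot\,,0) = f_1$, and then $B_2 = \Lambda_2$ and $B_3 = f_3 \otimes e_3$.
\end{compactitem}
In each case $B \in J_\Delta \cap J_\nabla$ and $\rho_+(B) = f$.

The linear forms in (2) are spanned, up to reordering, by tensors of two kinds. In the first, $k_1 = k_2 = 1$, and we take $B_1 = \Lambda_1$ and $B_2 = f_2 \otimes e_2$. In the second, $k_1=2$ and $A_1$ is not a cubic factor, and we use Proposition~\ref{prop:indec}(c).
\end{proof}

\section{Higher genus analogues of the Coble--Shioda variety} \label{sec:shioda}

\subsection{The open immersion}

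\begin{proposition} \label{prop:unramified}
Each exceptional point lies on a curve contracted by $\pi$. At every other point of $\cX$, the differential of $\pi$ is injective.
\end{proposition}

\begin{proof}
Let $A = E \times A'$, where $E$ is a cubic factor and $z$ lies over a flex of $E$. The group $\Gamma = E[3] \times A'[3]$ acts factor by factor. The smooth members $E_t$ of the Hesse pencil of $E$ pass through the flexes of $E$, and $E[3]$ acts on them by translations. So the varieties $E_t \times A'$ are in Heisenberg normal form and all contain $z$. This gives the contracted curve, and it consists of exceptional points.

Now let $(A,z)$ be any other point. A vector in the kernel of $d\pi$ is determined by a first order deformation of $A$ in $\bP$ (see \S\ref{ss:normalform}). This is a $\Gamma$-invariant section $\nu$ of the normal bundle $\rN_{A/\bP}$ which vanishes at $z$, and hence on $\Gamma z$. If $q$ is a quadric containing $A$, then $dq(\nu)$ is a section of $L^2$ vanishing on $\Gamma z$. So it is zero by Lemma~\ref{lem:orbit}. Applying Theorem~\ref{thm:sections}(2) at every point of $A$, we find that
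\[
\nu \in \rH^0(A; \rN_{A/Y_A}) = \bigoplus_E \rH^0(E; \rN_{E/\bP^2}),
\]
where $E$ runs over the cubic factors. The bundle $\rN_{E/\bP^2}$ descends to a line bundle of degree $1$ on $E/E[3]$. So its invariant sections are the multiples of the one given by the Hesse pencil, which vanishes only at the flexes. Hence $\nu = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:unramified}, the exceptional locus is the ramification locus of $\pi$, so it is closed. Write $\bD = \bD_{g,n}$ and let $(A,z) \in \cX^\circ$. Proposition~\ref{prop:conormal} and Theorem~\ref{thm:sections}(1) give
\begin{equation} \label{eqn:tangent}
\dim T_z\bD \le \dim V/V(3) - 1 \le g + \tbinom{g+1}{2} = \dim \cX.
\end{equation}
The map of complete local rings $\widehat{\cO}_{\bD,z} \to \widehat{\cO}_{\cX,(A,z)}$ is surjective by Proposition~\ref{prop:unramified}. Its target is a power series ring in $\dim \cX$ variables, and by \eqref{eqn:tangent} its source is a quotient of such a ring. So it is an isomorphism, and $\cX^\circ \to \bD$ is \'etale.

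It remains to show that this map is injective. For $(g,n) = (1,3)$, this says that two members of the Hesse pencil meet only at its base points. In all other cases there is a dense open set $U \subset \cX^\circ$ on which $A$ has no cubic factor: for $g \ge 2$, the products with an elliptic curve depend on only $1 + \binom{g}{2}$ parameters.

Let $(A,z), (A',z) \in U$. By Lemma~\ref{lem:orbit}, the varieties $A$ and $A'$ lie on the same quadrics. Let $X$ be the intersection of these quadrics. By Theorem~\ref{thm:sections}(2), the schemes $X$ and $A$ have the same tangent space at each point of $A$, so $A$ is a connected component of $X$. So is $A'$, and both contain $z$. Hence $A = A'$, and $\pi$ is injective on $U$.

Finally, let $R$ be the complement of the diagonal in $\cX^\circ \times_\bD \cX^\circ$. Both projections $R \to \cX^\circ$ are \'etale, so both preimages of $U$ are dense and open in $R$. We have just seen that they are disjoint. So $R$ is empty. An injective \'etale morphism of $K$-schemes of finite type is an open immersion.
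\end{proof}

\begin{remark}
It follows that equality holds in \eqref{eqn:tangent}. So the projective tangent space of $\CS_{g,n}$ at $z$ is defined by $V(3)$, i.e., it is the second osculating space of $A$. Over the complex numbers, this is what the heat equation predicts.
\end{remark}

\subsection{Theta characteristics}

Let $n$ be odd and $\operatorname{char} K \ne 2$. The involution $z_i \mapsto z_{-i}$ has fixed spaces $\bP_+$ and $\bP_-$, which generalize the Burkhardt and Maschke spaces. It acts on each $A$ in Heisenberg normal form as an inversion. If we take a fixed point as the origin, then $L = \cO(n\Theta)$ for a unique symmetric $\Theta$, which is even or odd according as the point lies in $\bP_+$ or $\bP_-$. In this standard way, $\cA^\pm = \pi^{-1}(\bP_\pm)$ is the moduli space of principally polarized Abelian varieties with level $n$ structure and an even, respectively odd, theta characteristic. The matrix $M_0(z)$ is symmetric on $\bP_+$ and skew-symmetric on $\bP_-$.

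\begin{corollary}
If $n=3$, remove from $\cA^\pm$ the points whose theta characteristic is odd on some elliptic factor. Then $\cA^+$ is open in the subscheme of $\bP_+$ defined by the minors of size $2^g+1$ of $M_0(z)$, and $\cA^-$ is open in the subscheme of $\bP_-$ defined by the Pfaffians of size $2^g+2$.
\end{corollary}

\begin{proof}
The points removed are the exceptional ones, so we can restrict Theorem~\ref{thm:main} to $\bP_\pm$. Near a point of $\bP_-$ where the rank is exactly $2^g$, the minors and the Pfaffians generate the same ideal, namely the ideal of entries of a Schur complement.
\end{proof}

For $(g,n) = (2,3)$ there are only five distinct rows, so the Pfaffians vanish identically and we get an open subset of $\bP^3$, as in \cite[Theorem 3.4]{gs}. For $g=1$ the Pfaffians are Klein's equations for the modular curve.

\section{Other components} \label{sec:components}

In this section we assume that $\operatorname{char} K \ne 2$.

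\begin{theorem} \label{thm:global}
We have $\bD_{g,n} = \CS_{g,n}$ as sets if and only if $(g,n) = (2,3)$, or $g=1$ and $n$ is prime.
\end{theorem}

The case $(2,3)$ is \cite[Theorem 5.5]{gs}, and for $(1,3)$ both sides are $\bP^2$. The three propositions below cover the rest.

\subsection{Elliptic curves of prime level}

Let $g=1$ and let $n=p \ge 5$ be prime. We use the theorem of V\'elu \cite{velu} (see also \cite[\S 2.1]{fisher}) that Klein's equations define the modular curve $X(p)$. Explicitly, $\bD_{1,p} \cap \bP_-$ is the closure of $\pi(\cA^-)$, and the points added in the closure, the cusps, are images of $\delta_1 - \delta_{-1}$ under the normalizer of $H$.

\begin{proposition}
We have $\bD_{1,p} = \CS_{1,p}$ as sets.
\end{proposition}

\begin{proof}
For $z \in \bP$, let $X_z$ be the zero set of the quadrics through $\Gamma z$. By \eqref{eqn:eval}, it depends only on the row space of $M_0(z)$. We first check that $X_e \subset \CS_{1,p}$ for $e \in X(p)$. If $e$ lies on an elliptic curve in normal form, then $X_e$ is that curve by Lemma~\ref{lem:orbit}. Otherwise we may take $e = \delta_1 - \delta_{-1}$. Then $M_0(e)$ has rank $2$, and $X_e$ is the $p$-gon defined by $z_iz_j = 0$ for $i-j \notin \{0,\pm 2\}$. As the rank is constant on $X(p)$, the quadrics vary continuously. So the limit at $e$ of the nearby elliptic curves is a $\Gamma$-invariant curve inside this $p$-gon. It must be the whole $p$-gon, which therefore lies in $\CS_{1,p}$.

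Let $z \in \bD_{1,p}$. If $\rank M_0(z) = 1$, then $\Gamma z$ imposes $p$ conditions on both linear forms and quadrics, so it consists of $p$ points. Then $z$ is fixed by a subgroup of $\Gamma$ of order $p$. After applying the normalizer of $H$, it is a coordinate point, and so it lies on the $p$-gon.

Suppose that $\rank M_0(z) = 2$. The minor in rows $a,a'$ and columns $b,b'$ factors as $\{a,a'\}[b,b']$, where the $[b,b']$ are Pl\"ucker coordinates of the row space. In the coordinates $m = a+a'$, $u = a-a'$, $v = b+b'$, $w = b-b'$, this minor is
\[
\Psi_m(u,v,w) = \prod_{\epsilon_1\epsilon_2\epsilon_3 = 1} z_{(m + \epsilon_1u + \epsilon_2v + \epsilon_3w)/2} - \prod_{\epsilon_1\epsilon_2\epsilon_3 = -1} z_{(m + \epsilon_1u + \epsilon_2v + \epsilon_3w)/2},
\]
with $\epsilon_i = \pm 1$. Fix $m$ with $\Psi_m \ne 0$. Then $\Psi_m$ is symmetric in $u,v,w$, odd in each variable, and the product of a function of $u$ with a function of $(v,w)$. So it is a multiple of $e_ue_ve_w$ for some $e \in \bP_-$. Hence $M_0(e) = (e_{b+b'}e_{b-b'})$ is proportional to the matrix $([b,b'])$, which has the same row space as $M_0(z)$. By V\'elu's theorem $e \in X(p)$, and $z \in X_z = X_e \subset \CS_{1,p}$.
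\end{proof}

\subsection{Composite levels}

Below we use repeatedly that $M_0(z' \otimes z'') = M_0(z') \otimes M_0(z'')$, so that ranks multiply under tensor product.

\begin{proposition}
If $n$ is composite, then $\bD_{g,n}$ is reducible.
\end{proposition}

\begin{proof}
If $n \ne 4$, then $n$ has a divisor $m$ with $3 \le m < n$. Pulling back a function along $G \to (\bZ/m)^g$ only repeats rows and columns of the matrices $M_c$. So $\bD_{g,n}$ contains a copy of $\CS_{g,m}$ lying in a proper linear subspace. By Theorem~\ref{thm:main} it has the same dimension as $\CS_{g,n}$, so it is not contained in $\CS_{g,n}$.

Let $n=4$. For general $s,t \in K$, the matrix $M_0(s\delta_0 + t\delta_2)$ has the two blocks $\left(\begin{smallmatrix} s^2 & t^2 \\ t^2 & s^2 \end{smallmatrix}\right)$ and $\left(\begin{smallmatrix} st & st \\ st & st \end{smallmatrix}\right)$, so it has rank $3$. Hence $z = (s\delta_0 + t\delta_2)^{\otimes g}$ is not in $\CS_{g,4}$. The Fourier transform normalizes $H$, so the transform $\hat{z}$ is not in $\CS_{g,4}$ either. But $\hat{z}$ is constant on cosets of $2G$. So each $M_c(\hat{z})$ has at most $2^g$ distinct rows, and $\hat{z} \in \bD_{g,4}$.
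\end{proof}

\subsection{Prime levels in higher genus}

Let $n=p$ be an odd prime and let $G' = \bF_p^{g-1} \subset G$. We extend functions on $G'$ by zero. For $y,v \in K^{G'}$, define
\[
M(v,y) = (v_{a+b}\, y_{a-b})_{a,b \in G'}, \qquad r(y) = \rank M(y,y), \qquad \mu(y) = \min_{v \ne 0} \rank M(v,y).
\]
Then $r(y) = \rank M_0(y)$, and we use the notation $r$ for any power of $\bF_p$. The function $\mu$ is lower semicontinuous, and positive for $y \ne 0$.

\begin{lemma} \label{lem:obstruction}
If $y \in K^{G'}$ lies on $\CS_{g,p}$, then $r(y) + \mu(y) \le 2^g$.
\end{lemma}

\begin{proof}
Since $\CS_{g,p}$ is irreducible and spans $\bP$, it contains a formal arc $z(t) = y(t) + t^kv(t)$ with $k \ge 1$, where $y(t)$ is supported on $G'$, $v(t)$ is supported off $G'$, $y(0) = y$, and $v(0) \ne 0$. Choose $e \notin G'$ so that $v(0)$ is nonzero on $2e+G'$, and let $v' \in K^{G'}$ be this part of $v(0)$. The submatrix of $M_0(z(t))$ with rows and columns in $G' \cup (e+G')$ is
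\[
\begin{pmatrix} M(y,y) + O(t) & O(t^{2k}) \\ O(t^{2k}) & t^kM(v',y) + O(t^{k+1}) \end{pmatrix}.
\]
It has rank at most $2^g$. Now divide the lower rows by $t^k$ and set $t=0$.
\end{proof}

\begin{proposition}
If $g \ge 2$ and $(g,p) \ne (2,3)$, then $\bD_{g,p}$ is reducible.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:obstruction}, we need $y \in K^{G'}$ with $r(y) \le 2^g < r(y) + \mu(y)$. In particular, $r(y) = 2^g$ is enough. Let $u_k = \delta_0 + \cdots + \delta_{k-1} \in K^{\bF_p}$. If $2k-1 \le p$, then $r(u_k) = k$: there are $k$ distinct nonzero columns, and the submatrix with $2a, 2b \in \{0,\dots,k-1\}$ is unitriangular.

\emph{Case $p \ge 7$.} Take $y = u_4 \otimes u_2^{\otimes(g-2)}$, which has $r(y) = 2^g$.

\emph{Case $p=5$, $g=2$.} Take $y$ general, so $r(y) = 3$. If $M(v,y)$ has rank $1$, then its minors in consecutive rows and columns give $y_{j-1}y_{j+1}v_i^2 = y_j^2v_{i-1}v_{i+1}$ for all $i,j$. Choosing $v_i \ne 0$, we find that $y_{j-1}y_{j+1}/y_j^2$ does not depend on $j$. This is false for general $y$, so $\mu(y) \ge 2$.

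\emph{Case $p=5$, $g \ge 3$.} Let $y' = w \otimes \delta_0 + \delta_0 \otimes \delta_1$ with $w \in K^{\bF_5}$ general. The matrix $M_0(y')$ has three distinct nonzero columns with $b_2=0$ and five with $b_2 = \pm 1/2$, and the other columns vanish. Its submatrix with $a_2,b_2 \in \{0,1/2\}$ is block diagonal. The blocks are $M_0(w)$ and an invertible monomial matrix of size $5$. So $r(y') = 8$, and $y = y' \otimes u_2^{\otimes(g-3)}$ has $r(y) = 2^g$.

\emph{Case $p=3$, $g \ge 3$.} Let $\omega = \delta_1 - \delta_2 \in K^{\bF_3}$. The map $v \mapsto M(v,\omega)$ identifies $K^3$ with the space $\bigwedge^2K^3$ of alternating matrices. In particular $r(\omega) = 2$. So $v \mapsto M(v,\omega^{\otimes(g-1)})$ identifies $K^{G'}$ with $(\bigwedge^2K^3)^{\otimes(g-1)}$. The group $\mathbf{GL}_3(K)^{g-1}$ acts on this space and preserves ranks, and every nonzero tensor has a nonzero decomposable tensor in its orbit closure. Hence $\mu(\omega^{\otimes(g-1)}) = 2^{g-1}$. Now take $y = w \otimes \omega^{\otimes(g-3)}$ with $w \in K^{\bF_3^2}$ general. By semicontinuity $\mu(y) \ge 4 \cdot 2^{g-3}$. Also $r(w) = 5$ because $\bD_{2,3} \ne \bP^8$, so $r(y) = 5 \cdot 2^{g-3}$. Both required inequalities hold.
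\end{proof}

\begin{remark}
The other components can be larger than $\CS_{g,n}$. For example, $\bD_{4,3}$ contains the $\bP^{26}$ of functions supported on $\bF_3^3$, where there are only $14$ distinct nonzero columns, while $\dim \CS_{4,3} = 14$. We do not know the full list of components in general. For even $n$, the matrices $M_c$ split into blocks under the $2$-torsion of $G$. Theorem~\ref{thm:global} does not address the smaller scheme obtained by bounding the rank of each block.
\end{remark}

\end{document}
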